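\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\KK{{\cal K}}
\def\dif{\,{\rm d}}
\def\dist{{\rm dist}}
\begin{document}
\title{Finitely forcible polyhedral graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a general criterion for a geometric graph limit to be determined by finitely many subgraph densities. Consider a graphon whose vertices are points of $\RR^d$ with a piecewise polynomial density and whose edges are defined by linear inequalities. We prove that it is finitely forcible if it has no twins and finitely many rooted densities serve as local coordinates almost everywhere. The last condition holds for a generic polynomial density. We also deduce that every graphon in which adjacency depends only on how random points on lines interleave is finitely forcible. This covers the limits of random interval, circle, box and permutation graphs and of random orders of any dimension. The criterion fails for rational densities, and so semialgebraic graphs need not have finitely forcible limits.
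\end{abstract}

\section{Introduction}

The theory of dense graph limits~\cite{bib-bclsv,bib-limits,bib-book} represents a convergent sequence of graphs by an analytic object called a graphon. Some graphons are determined by the densities of finitely many graphs, and these are called finitely forcible. Each of them is the unique minimizer of a linear combination of subgraph densities. Asking which graphons are finitely forcible therefore amounts to asking which structures can be the only solution of an extremal problem.

The first examples came from quasirandomness. Constant graphons are finitely forcible by results of Thomason~\cite{bib-thomason} and of Chung, Graham and Wilson~\cite{bib-cgw}, and Lov\'asz and S\'os~\cite{bib-sos} extended this to step graphons. Lov\'asz and Szegedy~\cite{bib-ff} found further examples, among them the indicator functions of level sets of monotone symmetric polynomials on the unit square. They also proved that non-constant polynomials are not finitely forcible. Later constructions~\cite{bib-inf,bib-comp} led to the theorem of Cooper, Kr\'al' and Martins~\cite{bib-universal} that every graphon is a part of a finitely forcible one, see also~\cite{bib-elusive,bib-almost}. Recently, Zhang~\cite{bib-zhang} constructed real-analytic examples.

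These constructions design a graphon so that it can be forced. They do not decide whether a given graphon is finitely forcible, and little is known about this for the standard geometric models of dense random graphs. Glebov, Grzesik, Klimo\v sov\'a and Kr\'al'~\cite{bib-ggkk} showed that the graphon of a finitely forcible permuton need not be finitely forcible. They asked whether the limit of random permutation graphs, and more generally the graphon of every step permuton, is finitely forcible.

In this paper, we treat such models in all dimensions at once. We call a graphon \emph{polyhedral} if its vertices are points of $\RR^d$ with a piecewise polynomial density and its edges are given by a Boolean combination of linear inequalities. We call it \emph{resolvable} if finitely many rooted densities form local coordinates at almost every vertex. Our main result, Theorem~\ref{thm-main}, asserts that \emph{every twin-free resolvable polyhedral graphon is finitely forcible}.

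We apply it in Section~\ref{sect-models}. First, every twin-free polyhedral adjacency rule gives a finitely forcible graphon for a generic polynomial density of large enough degree (Corollary~\ref{cor-generic}). Second, if each vertex consists of prescribed numbers of random points on several lines and adjacency depends only on how the points interleave, then the graphon is finitely forcible with no further assumption (Corollary~\ref{cor-order}). Hence random interval graphs, circle graphs, box graphs and comparability graphs of random $d$-dimensional orders all have finite characterizations of the Chung--Graham--Wilson type. Positive answers to both problems from~\cite{bib-ggkk} are two-dimensional cases (Corollaries~\ref{cor-order} and~\ref{cor-step}). In Section~\ref{sect-rational}, we show that polynomial densities cannot be replaced by rational ones. We do not know whether the assumptions of twin-freeness and resolvability can be dropped.

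Our starting point is an idea from~\cite{bib-ggkk}, which was also used for limits of words in~\cite{bib-words}: a continuous distribution function that satisfies a polynomial equation has only finitely many possible values. Permutons and words come with coordinates, but a competing graphon does not. Moreover, finitely many densities can enforce polynomial equations between rooted densities, but in general not inequalities. So we can only find in the competing graphon a configuration that imitates a small configuration of the original graphon \emph{with complex coordinates}. In Section~\ref{sect-local}, we show that this suffices to recover a real neighborhood of a vertex exactly. The bounds are uniform over all vertices, and in Section~\ref{sect-global} we glue the neighborhoods by a covering space argument.

\section{Notation}

In this section, we fix the terminology and collect the tools used later.

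\subsection{Graphs and graphons}

A \emph{graphon} is a symmetric measurable function $W:V\times V\to[0,1]$, where $(V,\mu)$ is a standard probability space. The \emph{density} of a simple graph $F$ is the integral of $\prod_{ij\in E(F)}W(x_i,x_j)$ over all the variables $x_i$. Two graphons are \emph{weakly isomorphic} if all their densities agree. A graphon $W$ is \emph{finitely forcible} if there is $N$ such that every graphon with the same densities of graphs on at most $N$ vertices is weakly isomorphic to $W$.

Suppose that $k$ pairwise non-adjacent vertices of $F$ are labelled. If we set their variables to $p\in V^k$ and integrate over the others, we obtain a \emph{rooted density} of $p$. Its \emph{order} is the number of unlabelled vertices. We write $\Phi_n(p)$ for the vector of all rooted densities of $p$ of order at most $n$. It includes the rooted densities of all subtuples of $p$.

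Let $\dist(x,y)=\|W(x,\cdot)-W(y,\cdot)\|_1$. We use the following results of Lov\'asz and Szegedy~\cite{bib-topology}.

\begin{theorem}
\label{thm-pure}
Every graphon is weakly isomorphic to a graphon $U$ on a space $(T,\pi)$ such that $\dist$ is a complete separable metric on $T$ and $\pi$ has full support. The rooted densities of $U$ are continuous. Suppose in addition that there is $E\subseteq[k]\times[l]$ such that
\[\int\prod_{(i,j)\in E}U(x_i,y_j)\prod_{(i,j)\notin E}\bigl(1-U(x_i,y_j)\bigr)\dif x\dif y=0.\]
Then $U$ is $\{0,1\}$-valued almost everywhere and $T$ is compact.
\end{theorem}

A graphon with all the properties in Theorem~\ref{thm-pure} is called a \emph{competitor}. We mark its vertices by primes. A tuple $p'$ of a competitor \emph{matches} a tuple $p$ of $W$ \emph{to order $n$} if $\Phi_n(p')=\Phi_n(p)$.

In a $\{0,1\}$-valued graphon, and so in a competitor, each vertex $x$ has a neighborhood $N(x)$, defined up to a null set. The function $\dist$ is then a linear combination of rooted densities. A \emph{cell} of a tuple $p$ is a set of vertices defined by prescribing the adjacencies to some of the vertices of $p$. We repeatedly use the following observation. If $R$ is a polynomial and $O_1,\ldots,O_l$ are cells of $p$, then
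\[\int_{O_1\times\cdots\times O_l}R(\Phi_n(p,y))\dif y\]
is a linear combination of rooted densities of $p$. Its coefficients do not depend on the graphon, and its order is bounded in terms of $n$, $l$ and $\deg R$.

\begin{lemma}
\label{lm-transfer}
For all $n$, $l$ and $D$ there is $n'$ with the following property. Let $Z$ be a complex algebraic set defined by polynomials of degree at most $D$ that contains $\Phi_n(p,y)$ for almost every $y\in V^l$. If $p'$ matches $p$ to order $n'$, then $Z$ contains $\Phi_n(p',y')$ for every $y'\in T^l$.
\end{lemma}

\begin{proof}
Apply the observation to $|R|^2$ for each defining polynomial $R$. Then use continuity and the full support of $\pi$.
\end{proof}

\subsection{Polyhedral graphons}

Let $d\ge1$ and let $V$ be a disjoint union of finitely many bounded open convex polytopes in $\RR^d$, called \emph{pieces}. Let $\mu$ be a probability measure on $V$ whose density $\rho$ is a non-zero polynomial on each piece. A $\{0,1\}$-valued graphon $W$ on $(V,\mu)$ is \emph{polyhedral} if, on each product of two pieces, it is locally constant outside finitely many hyperplanes. We call these hyperplanes \emph{walls}.

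After subdividing the pieces, we may assume that each wall has an equation $\ell(x)=h(y)$ with non-constant affine functions $\ell$ and $h$. Then $\dist$ extends continuously to $\overline V$, the disjoint union of the closures of the pieces. The rooted densities are continuous, and integrating one coordinate at a time shows that they are piecewise polynomial. More precisely, for each $k$ and $n$, the map $\Phi_n$ is polynomial on every chamber of a finite hyperplane arrangement in $V^k$.

Two vertices are \emph{twins} if their distance is zero. The graphon $W$ is \emph{twin-free} if almost every vertex has no twin other than itself. It is \emph{resolvable} if there are $m,n_0\ge0$ such that the map
\[\psi_a:x\mapsto\Phi_{n_0}(a,x)\]
has rank $d$ at $x$ for almost every $(a,x)\in V^m\times V$. The tuple $a$ serves to break continuous symmetries, such as the rotations in the case of circle graphs.

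A statement holds for \emph{generic} points if it holds outside a proper algebraic subset. Every semialgebraic null set lies in such a subset. A quantity is \emph{bounded} if it is at most a constant depending only on $W$.

We say that $(x,\xi)$ is a \emph{facet pair} with forms $(\ell,h)$ if it lies on a wall $\ell=h$ and, near $(x,\xi)$, vertices $y$ and $z$ off this wall are adjacent exactly when $\ell(y)>h(z)$. In this case $\ell$ is a \emph{facet form} at $x$. Near a generic vertex $x$ the set of facet forms is constant, and
\begin{equation}
\dist(x,x+v)=\sum_\ell c_\ell(x)\,|\ell(x+v)-\ell(x)|+O(|v|^2),\label{eq-dist}
\end{equation}
where the sum is over the facet forms at $x$ and $c_\ell(x)>0$.

\subsection{Algebraic tools}

The \emph{complexity} of a polynomial map or of a constructible set bounds the number of variables and the number and degrees of the polynomials that describe it. We refer to~\cite{bib-bcr} for semialgebraic sets and cylindrical decompositions.

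\begin{lemma}
\label{lm-algebra}
Let $\Theta_1,\ldots,\Theta_q:\CC^r\to\CC^{r'}$ be polynomial maps with real coefficients such that $\Theta_1$ has the largest generic rank. Let $Z$ be the Zariski closure of the union of their images.
\begin{itemize}
\item[(a)] For generic $y\in\RR^r$, the map $\Theta_1$ takes each real neighborhood of $y$ onto a neighborhood of $\Theta_1(y)$ in $Z\cap\RR^{r'}$.
\item[(b)] For each Zariski dense constructible set $A\subseteq\CC^r$, there is a polynomial $P$ with $P\circ\Theta_1\not\equiv0$ such that every point of $Z$ with $P\ne0$ lies in $\Theta_1(A)$. The degrees of $P$ and of equations defining $Z$ can be bounded in terms of $q$ and the complexity of $A$ and of the maps.
\end{itemize}
\end{lemma}

\begin{proof}
The closure $Y$ of the image of $\Theta_1$ is irreducible and has the largest dimension, so it is a component of $Z$. A generic $y$ is mapped to a smooth point of $Z$, and $\Theta_1$ is a submersion onto $Y$ at $y$. The real points of $Z$ near $\Theta_1(y)$ form a manifold of dimension $\dim Y$, which gives (a). The closure of $Z\setminus\Theta_1(A)$ does not contain $Y$, and we take for $P$ one of its equations that does not vanish on $Y$. Images and closures of constructible sets have complexity bounded in terms of the data, which gives (b).
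\end{proof}

The next lemma is a finite version of a known fact about the polynomial moment problem, see Pakovich, Roytvarf and Yomdin~\cite{bib-pry}. We include the short argument.

\begin{lemma}
\label{lm-moment}
For every $D$ there is $K$ with the following property. Let $S$ and $q\ne0$ be complex polynomials of degree at most $D$, and let $u,v\in\CC$. If $S(u)\ne S(v)$ and $S(u)$ is not a critical value of $S$, then $\int_u^vS^kq\dif w\ne0$ for some $0\le k\le K$.
\end{lemma}

\begin{proof}
The integrals are polynomials in $u$, $v$ and the coefficients of $S$ and $q$. By Hilbert's basis theorem, it is enough to show that they do not vanish for all $k$. If they do, then $\int_u^vq/(S-\zeta)\dif w=0$ for large $|\zeta|$. By partial fractions, this integral equals a polynomial in $\zeta$ plus
\[\sum_i\frac{q(w_i)}{S'(w_i)}\log\frac{v-w_i}{u-w_i},\]
where $w_i=w_i(\zeta)$ are the roots of $S(w)=\zeta$. Continue the identity analytically to a punctured neighborhood of $S(u)$. All $w_i$ are single-valued there. A turn around $S(u)$ changes exactly one logarithm, the one with $w_i(S(u))=u$. So $q(w_i(\zeta))$ vanishes identically for this $i$, and $q=0$.
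\end{proof}

\section{Local structure}
\label{sect-local}

In this section and the next one, $W$ is a twin-free resolvable polyhedral graphon, and $m$ and $n_0$ are as in the definition of resolvability. We show here that the rooted densities of a generic vertex determine a neighborhood of that vertex.

\subsection{Boxes and frames}

We first cut out a small box by a bounded number of adjacencies. The next lemma does not use resolvability.

\begin{lemma}
\label{lm-box}
A generic vertex $x$ has $d$ facet forms with independent linear parts. Let $\ell_1,\ldots,\ell_d$ be such forms, coming from facet pairs with forms $(\ell_j,h_j)$, and let $B$ be a neighborhood of $x$. There is a non-empty open set of tuples $b$ of bounded length for which a cell of $b$ is, up to a null set, a box
\[\{y:\alpha_j<\ell_j(y)<\beta_j\mbox{ for }j\in[d]\}\subseteq B\]
containing $x$. Here $\alpha_j$ and $\beta_j$ are values of $h_j$ at vertices of $b$.
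\end{lemma}

\begin{proof}
Suppose that the facet forms near $x$ are all constant in some direction. By~\eqref{eq-dist}, the distance has zero derivative along a segment through $x$ in this direction, so the segment consists of twins. This proves the first claim. We also note that a generic $x$ has no twin in $\overline V\setminus\{x\}$. Indeed, $\overline V\setminus V$ has dimension less than $d$, and each of its points is a twin of at most one vertex that has no other twin in $V$.

Let $\kappa$ be the number of walls. For each $j$, choose $(d-1)\kappa+1$ points $\xi_{j,i}$ in one piece that form facet pairs with $x$ with forms $(\ell_j,h_j)$. Choose them so that any $d$ of them span the hyperplane $h_j=\ell_j(x)$. Let $\Sigma$ be the set of all $y\in\overline V$ such that every pair $(y,\xi_{j,i})$ lies on a wall.

Consider $y\in\Sigma$. For each $j$, one wall contains $d$ of the pairs $(y,\xi_{j,i})$. We can scale its equation to the form $\ell^*_j=h_j$, and then $\ell_j^*(y)=\ell_j(x)$. If the linear parts of $\ell_1^*,\ldots,\ell_d^*$ were dependent, then $x$ would lie on one of finitely many hyperplanes. So for generic $x$ they are independent and determine $y$. Hence $|\Sigma|\le\kappa^d$.

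For each $y\in\Sigma\setminus\{x\}$, put in $b$ a vertex that is adjacent to all the vertices near one of $x$ and $y$ and to none near the other. Fix small open neighborhoods of the points of $\Sigma$. By compactness, there is $\varepsilon>0$ such that each $y$ outside them has a pair $(y,\xi_{j,i})$ at distance more than $\varepsilon$ from all walls. Next to each $\xi_{j,i}$, put in $b$ two vertices on opposite sides of the hyperplane $h_j=\ell_j(x)$. The vertex $x$ is adjacent to exactly one vertex of each such pair. If the pairs are close enough to the points $\xi_{j,i}$, then the cell containing $x$ lies in the chosen neighborhood of $x$, and there it is a box as required. All the conditions imposed on $b$ are open.
\end{proof}

Fix a generic $(a,x)$ and write $\psi=\psi_a$. Choose facet pairs $(x,\xi_j)$ with forms $(\ell_j,h_j)$, $j\in[d]$, such that the $\ell_j$ are independent and Lemma~\ref{lm-box} applies to each $\xi_j$. This is possible for generic $x$, since a proper algebraic set contains only finitely many level sets of $h_j$. We use $y_j=\ell_j(y)$ as coordinates near $x$.

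Every hyperplane through $(x,x)$ in the arrangement for $\dist$ contains the diagonal. So $\RR^d$ splits, up to hyperplanes, into finitely many open cones $C$ such that $\dist(y,z)$ is a polynomial $D_C(y,z)$ when $y$ and $z$ are near $x$ and $z-y\in C$.

A \emph{frame} at $x$ is a tuple $b$ of bounded length with three parts, chosen in the following order.
\begin{itemize}
\item For each $j$, vertices defining a cell $O_j$ that is a small box around $\xi_j$ and has $h_j$ among its coordinates. Note that $-h_j$ is a facet form at $\xi_j$.
\item For each cone $C$, a set $E_C\subseteq x+C$ of vertices near $x$ on which polynomials of degree at most $\deg D_C$ can be uniquely interpolated.
\item Vertices defining a cell $O=\prod_j(\alpha_j,\beta_j)$ that is a much smaller box around $x$.
\end{itemize}
We take $O$ so small that $\rho$ and $\psi$ are polynomials on it, that $\dist(y,e)=D_C(y,e)$ for $y\in O$ and $e\in E_C$, and that $(\alpha_j,\beta_j)\subseteq h_j(O_j)$. We also require that $y\in O$ and $z\in O_j$ are adjacent exactly when $y_j>h_j(z)$. Define
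\[s_j(y)=\mu(N(y)\cap O_j).\]
On $O$ we have $s_j(y)=S_j(y_j)$ for a non-constant polynomial $S_j$. Put $s=(s_j)_j$, $S=(S_j)_j$ and $t^0=S(x)$.

We record three identities. First, the neighborhoods are nested on $O_j$, that is,
\begin{equation}
\mu\bigl(O_j\cap N(y)\setminus N(z)\bigr)\cdot\mu\bigl(O_j\cap N(z)\setminus N(y)\bigr)=0\quad\mbox{for }y,z\in O.\label{eq-nested}
\end{equation}
This implies that the first factor equals $(s_j(y)-s_j(z))_+$.

Second, interpolation gives $D_C(y,x)=\sum_{e\in E_C}\lambda_{e}D_C(y,e)$, where each $\lambda_e$ is a rational function of $x$ and $b$. Since $D_C(x,x)=0$, we get
\begin{equation}
\prod_C\Bigl(\dist(y,x)-\sum_{e\in E_C}\lambda_e\bigl(\dist(y,e)-\dist(x,e)\bigr)\Bigr)=0\quad\mbox{for }y\in O.\label{eq-interpol}
\end{equation}

For the third identity, let $\omega_j(w_j)$ be the integral of $\rho(w)$ over the other coordinates of the box $O$. Let $K$ be given by Lemma~\ref{lm-moment} for a bound on the degrees of the polynomials $S_j^2\omega_j$. A \emph{basic function} is a coordinate of $\psi$ or a function $\dist(\cdot,e)$ with $e\in\bigcup_CE_C$. Let $f$ range over the basic functions, their squares and the powers $s_j^k$ with $0\le k\le K+1$. For $J\subseteq[d]$, define
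\begin{align*}
G_{J,f}(t)&=\int_Of(y)\prod_{j\in J}(t_j-s_j(y))_+\dif\mu(y),\\
\Gamma_{J,f}(u)&=\int f(w)\prod_{j\in J}\bigl(S_j(u_j)-S_j(w_j)\bigr)\rho(w)\dif w.
\end{align*}
In the second integral, $w_j$ runs from $\alpha_j$ to $u_j$ if $j\in J$, and from $\alpha_j$ to $\beta_j$ otherwise. Thus $\Gamma_{J,f}$ is a polynomial. Collecting all $f$ into vectors, we have
\begin{equation}
G_J(S(u))=\Gamma_J(u)\quad\mbox{for }u\in O.\label{eq-cdf}
\end{equation}

There is a non-empty open set of frames on which $\alpha_j$, $\beta_j$, $S_j$, $\omega_j$ and $\Gamma_J$ are given by the same polynomials in $b$. So they make sense for complex $b$. We say that a complex tuple $b$ is \emph{admissible} if the following holds.
\begin{itemize}
\item[(A1)] Each $S_j$ has its generic degree, each $\omega_j$ is non-zero, and the interpolation determinants are non-zero.
\item[(A2)] Each $t^0_j$ differs from $S_j(\alpha_j)$, from $S_j(\beta_j)$ and from the critical values of $S_j$.
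\item[(A3)] The number of values of $\Gamma_{[d]}$ on the fiber $S^{-1}(t^0)$ is the largest among all fibers of $S:\CC^d\to\CC^d$.
\end{itemize}
These conditions are constructible. For generic $(a,b)$, they exclude only a proper algebraic set of points $x$. Moreover, as $a$ and $x$ vary, only finitely many different formulas in the variables $(a,x,b)$ occur. Hence, for generic $(a,x)$, the admissible tuples form a Zariski dense constructible set of bounded complexity.

\subsection{Recovering a neighborhood}

The point of the next lemma is that $n_1$ does not depend on $x$. Given a tuple $a'$ in a competitor, we write $\psi'(y')=\Phi_{n_0}(a',y')$.

\begin{lemma}
\label{lm-local}
There is $n_1\ge\max\{n_0,2\}$ such that the following holds for generic $(a,x)$. Suppose that $(a',x')$ matches $(a,x)$ to order $n_1$ in some competitor, and let $r>0$. Then $x$ has a neighborhood $B$ such that every Borel set $A\subseteq B$ satisfies
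\[\pi\bigl(\{y':\dist(x',y')<r\mbox{ and }\psi'(y')\in\psi_a(A)\}\bigr)\ge\mu(A).\]
\end{lemma}

\begin{proof}
We start by finding a substitute for a frame in the competitor. Let $n$ be a bounded number that is large enough for the identities below. The map $b\mapsto\Phi_n(a,x,b)$ is given by boundedly many polynomial maps of bounded complexity. All of them have full generic rank, because they include $\psi(b_i)$ for every vertex $b_i$ of $b$. One of them, say $\Theta$, is valid on a non-empty open set $\cal B$ of frames with the same formulas.

Apply Lemma~\ref{lm-algebra}(b) to $\Theta$ and the set of admissible tuples. The integral of $|P(\Phi_n(a,x,b))|^2$ over all $b$ is positive, and it is a linear combination of rooted densities of $(a,x)$ of bounded order. If $n_1$ is a large enough constant, then there is therefore a tuple $b'$ with $P(\Phi_n(a',x',b'))\ne0$. By Lemma~\ref{lm-transfer}, the point $\Phi_n(a',x',b')$ also lies in $Z$. Hence
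\[\Phi_n(a',x',b')=\Theta(\tilde b)\quad\mbox{for an admissible complex tuple }\tilde b.\]

\emph{Transferring the identities.}
Let $R_b$ be a polynomial of bounded degree whose coefficients are polynomials in $b$. Suppose that it vanishes at the rooted densities, of some bounded order, of $(a,x,b,y)$ for all $b\in\cal B$ and almost all $y$ in a product of boundedly many cells of $b$. For each monomial $M$ of degree at most $\deg R_b$, the integral of $R_bM$ over these cells is zero. This integral is a linear form in $\Theta(b)$ with coefficients polynomial in $b$, so it also vanishes at $\tilde b$. Thus the integrals of $R_{\tilde b}M$ over the corresponding cells of $b'$ are zero. The complex conjugate of $R_{\tilde b}$ is a combination of the monomials $M$, so the integral of $|R_{\tilde b}|^2$ is zero too. We conclude that $R_{\tilde b}$ vanishes almost everywhere on the corresponding cells.

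From now on, the cells $O$ and $O_j$, the functions $s_j$ and $G_J$ and the measure $\nu_j=(s_j)_*(\pi|_O)$ refer to the competitor and $b'$. The quantities $\alpha_j$, $\beta_j$, $S_j$, $\omega_j$, $\Gamma_J$, $\lambda_e$ and $t^0$ are evaluated at $\tilde b$. We have $s(x')=t^0$, and in particular $t^0$ is real.

The identity~\eqref{eq-nested} transfers, also when one of the two vertices is $x$. So does~\eqref{eq-interpol}, after clearing denominators. By~\eqref{eq-nested}, if $t_j=s_j(y^j)$ for vertices $y^j\in O$, then $G_J(t)$ is a linear combination of rooted densities of a tuple that includes the $y^j$. The statement that $(t,g)=(S(u),\Gamma_J(u))$ for some $u\in\CC^J$ is equivalent to the vanishing of
\[\prod_{u\in\CC^J:\,S(u)=t}\langle\eta,g-\Gamma_J(u)\rangle\]
as a polynomial in $\eta$, where the roots are counted with multiplicity. Its coefficients are polynomials in $t$, $g$ and $b$, up to powers of the leading coefficients of the $S_j$. So~\eqref{eq-cdf} transfers in this form. Since $G_J$ is continuous, we obtain that
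\begin{equation}
\mbox{for every }t\in\prod_{j\in J}{\rm supp}\,\nu_j\mbox{ there is }u\in\CC^J\mbox{ with }S(u)=t\mbox{ and }G_J(t)=\Gamma_J(u).\label{eq-branch}
\end{equation}
Taking $x$ for all the vertices $y^j$, we also obtain $G_J(t^0)=\Gamma_J(x)$.

\emph{Excluding gaps.}
We claim that the support of $\nu_j$ contains a neighborhood of $t^0_j$. We drop the index $j$ and put $\Sigma={\rm supp}\,\nu\cup\{t^0\}$. By the cases $J=\emptyset$ and $J=\{j\}$, each $t\in\Sigma$ has a preimage $u$ under $S$ such that
\[\int s^k\dif\nu=\int_\alpha^\beta S^k\omega\dif w\quad\mbox{and}\quad\int(t-s)_+s^k\dif\nu=\int_\alpha^u(t-S)S^k\omega\dif w\]
for $k\le K+1$. If the claim fails, then some $t\in\Sigma$ arbitrarily close to $t^0$ is an endpoint of a component of $\RR\setminus\Sigma$. We may assume that $t$ is not one of the values excluded in (A2).

If $t=\min\Sigma$, then $\int_\alpha^u(t-S)S^k\omega\dif w=0$ for all $k\le K$. If $t=\max\Sigma$, then $\int_u^\beta(t-S)S^k\omega\dif w=0$ for all $k\le K$. Otherwise the component has a second endpoint $t_1\in\Sigma$, with preimage $u_1$. The function $(t_1-s)_+(s-t)-(t-s)_+(s-t_1)$ vanishes unless $s$ is strictly between $t$ and $t_1$. Integrating it against $s^k\dif\nu$ gives
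\[\int_u^{u_1}(t_1-S)(S-t)S^k\omega\dif w=0\quad\mbox{for all }k\le K.\]
Each of the three cases contradicts Lemma~\ref{lm-moment}, and the claim follows.

\emph{Identifying the measure.}
By (A2), the map $S$ has finitely many holomorphic inverse branches near $t^0$. Let $u(t)=(u_j(t_j))_j$ be the branch with $u(t^0)=x$. By (A3), two branches that give the same value of $\Gamma_{[d]}$ at $t^0$ do so near $t^0$. The claim, \eqref{eq-branch} and the continuity of $G_{[d]}$ now yield
\[G_{[d]}(t)=\Gamma_{[d]}(u(t))\quad\mbox{for all real }t\mbox{ near }t^0.\]
Differentiate twice in each $t_j$ in the sense of distributions. It follows that, near $t^0$, the image of $f\cdot\pi|_O$ under $s$ has the density
\begin{equation}
f(u(t))\,\rho(u(t))\prod_j\frac{{\rm d}u_j}{{\rm d}t_j}.\label{eq-density}
\end{equation}
Here $f(u(t))$ is the value of the polynomial that represents $f$ on the box. For $f=1$ the density is non-zero, because $\rho(x)>0$ for generic $x$.

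Let $\varphi$ be a basic function and apply~\eqref{eq-density} to $\varphi$ and $\varphi^2$. Conditionally on $s=t$, the function $\varphi$ has mean $\varphi(u(t))$ and variance zero. So $\varphi$ takes the value $\varphi(u(s(y')))$ at almost every $y'\in O$ with $s(y')$ near $t^0$.

In particular, $\psi(u(t))$ is real for real $t$ near $t^0$. The polynomial map $\psi$ has real coefficients and is injective on a complex neighborhood of $x$. Hence $u(t)$ equals its complex conjugate. Thus $u$ is a real local diffeomorphism, and~\eqref{eq-density} with $f=1$ shows that the image of $\pi|_O$ under $u\circ s$ agrees with $\mu$ near $x$.

Finally, $\dist(x',e')$ is the value at $x$ of the polynomial that represents $\dist(\cdot,e)$. So the transferred identity~\eqref{eq-interpol} gives $\dist(x',y')=O(|s(y')-t^0|)$ for almost all $y'\in O$ with $s(y')$ near $t^0$. For small $B$, the set of $y'\in O$ with $u(s(y'))\in A$ therefore has measure $\mu(A)$ and lies, up to a null set, in the set from the statement.
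\end{proof}

\section{Global structure}
\label{sect-global}

In this section, we glue the neighborhoods from Lemma~\ref{lm-local}. We keep the number $n_1$ and begin with two auxiliary lemmas.

\begin{lemma}
\label{lm-smooth}
For every $k$ there is $n$ such that the following holds for generic $(a,y)\in V^m\times V^k$ and every neighborhood $B$ of $y$. Suppose that $a'$ matches $\tilde a$ to order $n$, and that $(\tilde a,\Phi_{n_1}(a',y'))$ is close enough to $(a,\Phi_{n_1}(a,y))$. Then $(a',y')$ matches $(\tilde a,\tilde y)$ to order $n_1$ for some $\tilde y\in B$. The required closeness does not depend on the competitor.
\end{lemma}

\begin{proof}
By resolvability, the map $(a,y)\mapsto(a,\Phi_{n_1}(a,y))$ has full generic rank on every chamber. By Lemma~\ref{lm-transfer}, the point $(\tilde a,\Phi_{n_1}(a',y'))$ lies in the Zariski closure of its image. Apply Lemma~\ref{lm-algebra}(a).
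\end{proof}

\begin{lemma}
\label{lm-sheets}
There is $n$ such that for generic $(a,x)$ there are $c,L>0$ with the following property. Suppose that $(\tilde a,y,z)$ is close enough to $(a,x,x)$, that $a'$ matches $\tilde a$ to order $n$, and that $\psi'(y')=\psi_{\tilde a}(y)$ and $\psi'(z')=\psi_{\tilde a}(z)$. Then
\[\dist(y',z')\ge c\quad\mbox{or}\quad\dist(y',z')\le L|y-z|.\]
The required closeness does not depend on the competitor.
\end{lemma}

\begin{proof}
Consider the finitely many complex polynomial maps that extend $(a,y)\mapsto(a,\psi_a(y))$ from its chambers. They have full generic rank. Let $Y$ be the closure of the union of their images. Outside an algebraic subset of smaller dimension, $Y$ is smooth and each of the maps is a finite unramified covering of a component of $Y$. For generic $(a,x)$, the point $(a,\psi_a(x))$ avoids this subset.

By Lemma~\ref{lm-transfer}, the point $(\tilde a,\psi'(y'),\psi'(z'),\dist(y',z'))$ lies in the Zariski closure of the corresponding points of $W$. The Zariski closure of a constructible set is its Euclidean closure, and finite coverings are proper. Hence $\dist(y',z')$ is the value of one of the polynomials representing $\dist$ at some preimages of $(\tilde a,\psi_{\tilde a}(y))$ and $(\tilde a,\psi_{\tilde a}(z))$ under the coverings. So it equals $g(\tilde a,y,z)$ for one of finitely many holomorphic functions $g$ defined near $(a,x,x)$.

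The restrictions of these functions to $y=z$ are branches of finitely many algebraic functions. For generic $(a,x)$, each of them is either identically zero or non-zero at $(a,x)$. The two cases give the two alternatives.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm-main}
Every twin-free resolvable polyhedral graphon is finitely forcible.
\end{theorem}

\begin{proof}
Let $U$ have the same densities as $W$ for all graphs on at most $N$ vertices, where $N$ depends only on $W$ and is chosen below. Any $k$ vertices of $W$ have only polynomially many adjacency patterns to the other vertices. So $W$ satisfies the last hypothesis of Theorem~\ref{thm-pure}, with the incidence relation between a large set and its subsets. That hypothesis is an equation between densities. For large $N$, we may thus assume that $U$ is a competitor.

\emph{Choices depending only on $W$.}
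The largest rank of $\Phi_n$ on $V^m$ is non-decreasing in $n$ and bounded. So there is an open set on which $\Phi_n$ has this largest rank for all large $n$. Choose $a$ in this set, avoiding the countably many proper algebraic sets that arise below.

Take a cylindrical decomposition of $\RR^{dm}\times\RR^d$ adapted to $V^m\times V$ and to the exceptional sets of Lemmas~\ref{lm-local}, \ref{lm-smooth} (with $k=1$) and~\ref{lm-sheets}. We also exclude the points where $\psi_a$ is not an immersion and the vertices that have other twins. We call the fibers over $a$ of the open cells in $V^m\times V$ \emph{sectors}. They are open, simply connected, and cover $V$ up to a null set. In the same way, using Lemma~\ref{lm-smooth} with $k=2$, we split the products of two sectors, up to a null set, into finitely many connected open \emph{pair sectors}. As $a$ is generic, all these sets persist and vary continuously when $a$ is perturbed.

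Call two vertices \emph{close} if they lie in a Euclidean ball $B$ with closure inside a sector, such that Lemma~\ref{lm-sheets} applies on a neighborhood of $\overline B$ with constants $c$ and $L$, we have $L\cdot{\rm diam}\,B<c/2$, and $\dist<c/2$ on $B\times B$. Every vertex of a sector lies in such a ball. So we can choose a tuple $z=(z_1,\ldots,z_k)$ of vertices in sectors with the following properties.
\begin{itemize}
\item Every sector contains some $z_i$, and every pair sector contains some $(z_i,z_j)$.
\item Any two entries of $z$ in the same sector are joined by a chain of entries in which consecutive ones are close.
\end{itemize}
These properties survive small perturbations of $a$ and $z$. In particular, we may assume that Lemma~\ref{lm-smooth} applies to $(a,z)$.

\emph{Finding $a$ and $z$ in $U$.}
By the Stone--Weierstrass theorem, there is a polynomial $P$ such that $\int P(\Phi_{n_1}(a,y))\dif y>0$, where $y\in V^k$, and $P$ is negative at all points of the unit cube outside a prescribed small ball around $\Phi_{n_1}(a,z)$. The integral is a linear combination of rooted densities of $a$ of order at most some $n_2$. We take $n_2$ large enough for Lemmas~\ref{lm-smooth} and~\ref{lm-sheets} and for the choice of $a$. If $a'$ matches to order $n_2$ a tuple $\tilde a$ near $a$, then the corresponding integral in $U$ is positive. So $\Phi_{n_1}(a',z')$ lies in the ball for some $z'$. By Lemma~\ref{lm-smooth}, the tuple $(a',z')$ matches $(\tilde a,\tilde z)$ to order $n_1$ for some $\tilde z$ near $z$.

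The same polynomial argument shows that, for large $N$, there is $a'$ with $\Phi_{n_2}(a')$ as close to $\Phi_{n_2}(a)$ as we wish. By Lemma~\ref{lm-transfer} for the empty tuple, this point lies in the Zariski closure of $\Phi_{n_2}(V^m)$. By Lemma~\ref{lm-algebra}(a), the tuple $a'$ matches some $\tilde a$ near $a$ to order $n_2$. This fixes $N$. We now rename $\tilde a$ and $\tilde z$ as $a$ and $z$, and write $\psi=\psi_a$.

\emph{Constructing a map from $V$ to $T$.}
For a sector $X$, let
\[E=\{(x,x')\in X\times T:(a',x')\mbox{ matches }(a,x)\mbox{ to order }n_1\}.\]
The projection $E\to X$ is proper, since $T$ is compact. We claim that it is a local homeomorphism.

Let $(x,x')\in E$, take $c$ and $L$ from Lemma~\ref{lm-sheets}, and let $r<c/2$. By Lemma~\ref{lm-local} and compactness, for every $y$ near $x$ there is $g(y)\in T$ within distance $r$ of $x'$ such that $\psi'(g(y))=\psi(y)$. By Lemma~\ref{lm-sheets}, this vertex is unique and $g$ is Lipschitz. By Lemma~\ref{lm-smooth}, the tuple $(a',g(y))$ matches $(a,\tilde y)$ for some $\tilde y$ near $x$. Since $\psi$ is locally injective, $\tilde y=y$. So $E$ coincides with the graph of $g$ near $(x,x')$, which proves the claim. Lemma~\ref{lm-local} also gives
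\begin{equation}
\pi(g(A))\ge\mu(A)\quad\mbox{for all Borel sets }A\mbox{ near }x.\label{eq-mass}
\end{equation}

Thus $E\to X$ is a covering. As $X$ is simply connected, there is a continuous map $f:X\to T$ whose graph lies in $E$ and which satisfies $f(z_i)=z_i'$ for one chosen $z_i\in X$. Suppose that $z_j$ is close to $z_i$, with ball $B$. The continuous function $\dist(f(z_i),f(\cdot))$ on $B$ takes no value in $[c/2,c)$, so it stays below $c/2$. Also $\dist(z_i',z_j')=\dist(z_i,z_j)<c/2$. Hence $\dist(f(z_j),z_j')<c$, and Lemma~\ref{lm-sheets} gives $f(z_j)=z_j'$. Following the chains, we see that this holds for all entries of $z$ in $X$. We define $f$ in this way on every sector.

\emph{The map is an isomorphism.}
In a pair sector, consider the set of pairs $(x,y)$ such that $(a',f(x),f(y))$ matches $(a,x,y)$ to order $n_1$. It is closed and contains some $(z_i,z_j)$. It is open by Lemma~\ref{lm-smooth} and the local injectivity of $\psi$. So it is the whole pair sector. By continuity, $f$ preserves the rooted densities of order at most two of all pairs of vertices in sectors.

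In particular, $f$ preserves $\dist$, so it is injective. By~\eqref{eq-mass}, we have $\pi(f(A))\ge\mu(A)$ for all Borel subsets $A$ of the sectors. Both measures have total mass one, so $f$ is measure preserving. Hence $U^f(x,y)=U(f(x),f(y))$ is a graphon on $V$ that is weakly isomorphic to $U$. The path with three edges, rooted at its ends, has the same rooted density in $U^f$ as in $W$. So the self-adjoint operators with kernels $U^f$ and $W$ have the same cube, and therefore they are equal. We conclude that $U^f=W$ almost everywhere.
\end{proof}

\section{Geometric models}
\label{sect-models}

In this section, we verify the hypotheses of Theorem~\ref{thm-main} for three families of graphons.

\subsection{Generic densities}

Whether a polyhedral graphon is twin-free depends only on $V$ and $W$, and not on $\rho$.

\begin{corollary}
\label{cor-generic}
Let $W$ be a twin-free polyhedral graphon on $V$ and let $D$ be large enough. There is a proper algebraic subset of the space of polynomials of degree at most $D$ such that, for every non-negative $\rho$ on $V$ outside this subset, $W$ is finitely forcible with respect to the density proportional to $\rho$.
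\end{corollary}

\begin{proof}
We ignore the normalization of $\rho$ and consider the rooted densities
\[f_k(x)=\int_{N(x)}\deg(y)^k\rho(y)\dif y,\quad0\le k<d,\quad\mbox{where }\deg(y)=\int_{N(y)}\rho.\]
On each chamber of an arrangement that does not depend on $\rho$, their Jacobian is a polynomial in $x$ and in the coefficients of $\rho$. It is enough to find, for each chamber, a polynomial $\rho$ and a point $x$ at which it is non-zero. Then $W$ is resolvable with $m=0$ for generic $\rho$.

Take a generic $x$ in the chamber. The gradient of $f_k$ at $x$ is the sum, over the facets of $N(x)$ with forms $(\ell,h)$, of $\nabla\ell/|\nabla h|$ times the integral of $\deg^k\rho$ over the facet. It depends continuously on $\rho$ in the supremum norm, so a continuous $\rho$ will do.

Choose facet pairs $(x,\xi_j)$, $j\in[d]$, with independent forms $\ell_j$ and with no two $\xi_j$ being twins. Choose a continuous $\rho_0$ that vanishes near the boundary of $N(x)$ and gives the $\xi_j$ distinct degrees $\gamma_j$. Add to $\rho_0$ a narrow bump at each $\xi_j$ whose integral over the facet is $\varepsilon|\nabla h_j|$. As the bumps shrink and $\varepsilon\to0$, the vector $\nabla f_k(x)/\varepsilon$ tends to $\sum_j\gamma_j^k\nabla\ell_j$. These $d$ limits are independent by the Vandermonde determinant.
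\end{proof}

\subsection{Interleaving points}

Suppose that $W$ is a polyhedral graphon such that, for each $k$, one hyperplane arrangement in $V^k$ works for rooted densities of all orders. For a generic tuple $p$, let $\KK(p)$ be the space of tangent vectors at $p$ along which all rooted densities have zero derivative. Its dimension $\delta(p)$ depends only on the chamber of $p$.

\begin{lemma}
\label{lm-lift}
For generic $(p,y)$, the projection $\KK(p,y)\to\KK(p)$ is surjective.
\end{lemma}

\begin{proof}
Choose $n$ such that both spaces are kernels of the derivative of $\Phi_n$. Near $p$, the fibers of $\Phi_n$ are manifolds on which all rooted densities are constant. Given $v\in\KK(p)$, take a curve $p(t)$ in the fiber with $p(0)=p$ and velocity $v$. For a random tuple $w$, the moments of $\Phi_n(p(t),w)$ are combinations of rooted densities of $p(t)$. So its distribution $\lambda$ does not depend on $t$.

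Let $e$ be the rank of $\Phi_n(p,\cdot)$ at $y$. Let $Y$ be the closure of the image, under this map, of the chambers where its rank is at most $e$. Then $\dim Y\le e$, and $\lambda(A\setminus Y)=0$ for every semialgebraic set $A$ of dimension $e$. Hence $\Phi_n(p(t),w)\in Y$ for all small $t$ and all $w$ near $y$. So the map $(t,w)\mapsto\Phi_n(p(t),w)$ has rank at most $e$. Its derivative in $t$ is thus a combination of its derivatives in $w$, which extends $v$ to an element of $\KK(p,y)$.
\end{proof}

Let $\Delta_k=\{0<x_1<\cdots<x_k<1\}$. An \emph{interleaving graphon} is a $\{0,1\}$-valued graphon on $\Delta_{k_1}\times\cdots\times\Delta_{k_r}$, with a polynomial density, such that $W(x,y)$ depends only on the relative order of the coordinates of $x$ and $y$ within each factor.

\begin{corollary}
\label{cor-order}
Every interleaving graphon is finitely forcible.
\end{corollary}

\begin{proof}
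The facet forms are coordinates, up to sign, and they are the same at all vertices. If a coordinate is not a facet form, then $W$ does not depend on it. We integrate it out and obtain another interleaving graphon. If no coordinate remains, then $W$ is constant and we are done. So assume that every coordinate is a facet form. Then $N(x)$ determines the set of coordinates of $x$ in each factor, and $W$ is twin-free.

Rooted densities of all orders are polynomials on the chambers given by the relative order of coordinates, so Lemma~\ref{lm-lift} applies. It gives $\delta(p,x)\ge\delta(p)$. Equality holds exactly when $\Phi_n(p,\cdot)$ has rank $d$ at $x$ for large $n$, and in this case we say that $p$ \emph{resolves} $x$. This depends only on the chamber of $(p,x)$, and it is preserved when $p$ is extended.

Let $g=(g_1,\ldots,g_d)$ consist of vertices very near a generic vertex $x$, such that the sign vectors of the differences $g_i-x$ are linearly independent. By~\eqref{eq-dist}, the gradients of the functions $\dist(\cdot,g_i)$ at $x$ are independent, so $g$ resolves $x$.

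We claim that if $p$ resolves one generic vertex, then it resolves all of them. The coordinates of $p$ cut $V$ into chambers, and it is enough to pass from a resolved chamber to an adjacent one. Take $x$ in the second chamber very near their common facet. We can take $g$ as above in the first chamber, because the sign vectors with one prescribed entry span $\RR^d$. Then $\delta(p,x)\le\delta(p,g,x)=\delta(p,g)=\delta(p)$, which proves the claim.

In particular, some tuple $g$ resolves all generic vertices. Put $m=\delta(g)$. Every generic tuple $p$ satisfies $\delta(p)\le\delta(g,p)=m$. By the claim, either $p$ resolves all generic vertices, or adding any generic vertex to $p$ increases $\delta$. Therefore every generic $m$-tuple resolves all generic vertices. There are finitely many chambers, so one order $n_0$ works for all of them. Thus $W$ is resolvable and Theorem~\ref{thm-main} applies.
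\end{proof}

On $\Delta_2$ we obtain the limit of random interval graphs~\cite{bib-interval} and the limit of random circle graphs~\cite{bib-intersection}. Powers of $\Delta_2$ give the intersection graphs of random boxes and of random trapezoids. Powers of $\Delta_1$ give the comparability graphs of random $d$-dimensional orders. For $d=2$ they also give the limit of random permutation graphs, which answers Problem~1 of~\cite{bib-ggkk}.

\subsection{Step permutons}

A \emph{step permuton} is a probability measure on $[0,1]^2$ with uniform marginals whose density is constant on the rectangles of a finite grid. Its graphon joins $x$ and $y$ if $(x_1-y_1)(x_2-y_2)<0$. The next corollary answers Problem~2 of~\cite{bib-ggkk}.

\begin{corollary}
\label{cor-step}
The graphon of every step permuton is finitely forcible.
\end{corollary}

\begin{proof}
The pieces are the rectangles of positive density. The graphon is twin-free, since $N(x)$ determines the two axis-parallel lines through $x$. Lemma~\ref{lm-lift} applies, with chambers given by the relative order of the coordinates and the grid lines. We show that $\KK(x)=0$ for generic $x$, so the graphon is resolvable with $m=0$.

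On the piece containing $x$, with constant density $\rho$, the uniform marginals give
\begin{align*}
\deg(y)&={\rm const}-2\rho(y_1-c_1)(y_2-c_2),\\
\dist(y,z)&=|y_1-z_1|+|y_2-z_2|-2\rho|y_1-z_1||y_2-z_2|
\end{align*}
for some constants $c_1$ and $c_2$. Let $Q$ be one of the four quadrants of the piece around $x$. On $Q$, the level sets of $\deg$ and $\dist(x,\cdot)$ are hyperbolas with different centers, so the two gradients are independent outside a line.

Let $v\in\KK(x)$. For generic $y\in Q$, there is thus a unique $\xi(y)$ with $(v,\xi(y))\in\KK(x,y)$, and $\xi$ is a rational function. By Lemma~\ref{lm-lift} for the triple $(x,y,z)$, the derivative of $\dist(y,z)$ along $(\xi(y),\xi(z))$ is zero for generic $y,z\in Q$. Let $z$ tend to $y$ in a direction $w$ with sign vector $\sigma$. We get $\langle\sigma,D\xi(y)w\rangle=0$ for an open set of $w$, and so for all $w$. This holds for all four $\sigma$, so $\xi$ is constant. The derivative of $\deg$ along $\xi$ vanishes on $Q$, which forces $\xi=0$. Hence $v$ is orthogonal to the gradient of $\dist(\cdot,y)$ at $x$ for $y$ in all four quadrants. Letting $y\to x$ gives $v=0$.
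\end{proof}

\section{Rational densities}
\label{sect-rational}

In this section, we show that Theorem~\ref{thm-main} fails for piecewise rational densities, already when $d=1$. The argument is in the spirit of the linear dependence condition of Lov\'asz and Szegedy~\cite{bib-ff}.

Let $V$ consist of two copies $A$ and $B$ of the interval $(1,2)$. Join $x\in A$ to $y\in B$ if $x<y$, and add no other edges. For positive densities $\rho_A$ and $\rho_B$, the degree is strictly monotone on each copy. So this graphon is twin-free and resolvable.

\begin{theorem}
\label{thm-rational}
Let $\rho_A(t)=c/t$ and $\rho_B(t)=c/(t+1)$, where $c$ normalizes the measure. Then the graphon just defined is not finitely forcible.
\end{theorem}

\begin{proof}
For a word $w=w_1\ldots w_k$ in the letters $A$ and $B$, let
\[I_w(t)=\int_{1<t_1<\cdots<t_k<t}\prod_i\rho_{w_i}(t_i)\dif t_1\cdots{\rm d}t_k.\]
The density of a $k$-vertex graph is a linear combination of the numbers $I_w(2)$ with $|w|=k$, and the coefficients do not depend on $\rho_A$ and $\rho_B$. For our two densities, the functions $I_w$ are non-zero multiples of the hyperlogarithms with poles $0$ and $-1$. It is classical that these functions are linearly independent, see~\cite{bib-hyperlog}.

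Fix $n\ge2$ and work with non-commutative polynomials in $A$ and $B$ modulo words of length more than $n+1$. The element $H(t)=\sum_wI_w(t)w$ satisfies $H'=H\cdot(\rho_AA+\rho_BB)$. So it lies in the nilpotent group whose Lie algebra $\mathfrak g$ is generated by $A$ and $B$. Perturb the densities in the direction of continuous functions $g_A$ and $g_B$. The derivative of $H(2)$, multiplied on the right by $H(2)^{-1}$, is
\[\int_1^2\sum_wI_w(t)\,{\rm ad}_{w_1}\cdots{\rm ad}_{w_k}\bigl(g_A(t)A+g_B(t)B\bigr)\dif t.\]
Suppose that a linear functional vanishes on all these elements. By the independence of the $I_w$, it vanishes on all iterated brackets of $A$ and $B$, and so on $\mathfrak g$. Hence the derivative is onto $\mathfrak g$.

By the implicit function theorem, for small $\varepsilon>0$ there are positive densities for which $H(2)$ is replaced by $H(2)+\varepsilon\,{\rm ad}_A^n(B)$. This changes neither the total mass nor the density of any graph on at most $n$ vertices. It increases $I_{A^nB}(2)$ by $\varepsilon$ and leaves $I_{AB^n}(2)$ unchanged. So it changes the density of the star $K_{1,n}$, which equals $n!\,(I_{A^nB}(2)+I_{AB^n}(2))$.
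\end{proof}

Replace each vertex $t$ by a vertical segment of length $\rho_A(t)$ or $\rho_B(t)$. This gives a semialgebraic graph on a planar domain, with the uniform measure, whose graphon is not finitely forcible.

\section{Conclusion}

We have shown that finite forcibility is the rule for twin-free graphons defined by linear inequalities and polynomial densities. Our proof needs resolvability to ensure that the algebraic sets in Lemma~\ref{lm-local} all have the same dimension, and this condition can fail. For example, take the uniform measure on $(0,1)^2$ and join $x$ and $y$ if $|x_1-y_1|<x_2+y_2$ and $x_2/2<y_2<2x_2$. Near most of the bottom side, the rooted densities of any given order do not depend on $x_1$. We have not been able to treat this example, nor graphons with twins in general.

\begin{problem}
Is every polyhedral graphon finitely forcible?
\end{problem}

One may also let the graphon be a polynomial between its walls. Step graphons are then finitely forcible~\cite{bib-sos}, while non-constant polynomials are not~\cite{bib-ff}. Theorem~\ref{thm-main} suggests where the dividing line lies.

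\begin{problem}
Let $W$ be a twin-free graphon that is a polynomial on each chamber of a hyperplane arrangement. Is $W$ finitely forcible exactly when, at almost every vertex $x$, the positions of the singular hyperplanes of $W(x,\cdot)$ form local coordinates?
\end{problem}

\end{document}
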